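\documentclass[aps,preprint]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Fluctuations and Nucleation near a Turing Instability in Reaction-Superdiffusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider noisy planar reaction-superdiffusion systems at a distance $|\mu|$ below a generic Turing instability. The number of species and their exponents are arbitrary, the full nonlinear kinetics is kept, and detailed balance is not assumed. We prove that the linear Ginzburg-Landau model describes the fluctuations when $|\mu|\gg\sigma\sqrt{\ln(1/|\mu|)}$, where $\sigma$ is the noise amplitude. The stability of the uniform state, however, is governed by a cubic free energy. The nucleation rate is $\exp[-(1+o(1))c_*b\mu^2/\gamma^2\Theta]$, where $b$, $\gamma$ and $\Theta$ are explicit coefficients and $c_*$ is a universal constant, the barrier of a hexagonal nucleus. The estimates hold uniformly in domains of any polynomial size that are large compared with the correlation length. Finally the rate is evaluated for the superdiffusive Brusselator.
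\end{abstract}

\maketitle

\section{Introduction}

Chemical and biological media that are kept away from equilibrium often develop regular spatial patterns. Reaction-diffusion equations explain this through the Turing instability, in which a uniform state becomes unstable to waves of a definite length \cite{Turing,Cross}. In many media the particles make occasional long jumps, and the Laplacian has to be replaced by a fractional operator \cite{Metzler}. The selection of stripes and hexagons in such a reaction-superdiffusion system was analyzed in \cite{Golovin}.

Noise is strongly amplified close to an instability \cite{Graham,Swift,Biancalani,Butler}. Torabi and Rezaei \cite{Torabi} added noise to the linearized equations of a two-component reaction-superdiffusion system. They showed that the slow mode obeys a time-dependent Ginzburg-Landau equation with a quadratic free energy, and proposed that this free energy governs stability and fluctuations near the Turing point. A linear calculation cannot tell when the neglected terms are small. It also cannot describe the decay of the uniform state into hexagons, which generic kinetics allows already below the threshold.

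Rigorous amplitude equations with noise on large domains are known for the cubic Swift-Hohenberg equation in one dimension \cite{BHP,BBS}. A recent extension to higher dimensions treats an anisotropic cubic model with two critical wave vectors \cite{Logioti}. For fractional diffusion, the deterministic one-dimensional case was proved in \cite{Kuehn}. None of these results covers a circle of critical wave vectors with resonant quadratic terms. On the side of nucleation, Klein and Leyvraz \cite{Klein} argued from an equilibrium free energy that near a spinodal the planar critical droplet is a weak, extended triangular lattice. Their argument anticipates the scaling of the barrier found below. Lamellar nucleation in a symmetric model was estimated in \cite{Hohenberg}, and nonequilibrium nucleation between uniform phases has been studied recently in \cite{Chatzittofi,Lequin}. The rigorous theory of escape rates \cite{FW,Faris,Brooks} sends the noise to zero in a fixed system. Without detailed balance it leaves the barrier as a variational problem over paths.

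Here the noise, the distance from threshold and the domain size vary together. We first prove that the model of \cite{Torabi} approximates the nonlinear $n$-component system, with an error bound (Theorem 1). As the main result we then determine the nucleation rate, including the constant in its exponent (Theorem 2). It is given by a cubic free energy, although the system is not a gradient system. The second theorem also shows that the noise scale in the first is the right one.

The plan is the following. Section II introduces the system. Section III isolates the slow mode. Fluctuations and nucleation are treated in sections IV and V, respectively. Section VI applies the results to the Brusselator, and section VII contains the conclusions.

\section{Brief overview of the system}

Let $n$ species react with smooth kinetics ${\bf F}({\bf X};\mu)$, and let ${\bf X}_0(\mu)$ be a uniform steady state with Jacobian $J$. On a periodic square of side $L$ the deviation $u={\bf X}-{\bf X}_0$ obeys
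\begin{equation}\label{sys}
\partial_tu=\cL u+\cN(u)+\sigma\Sigma\xi,\qquad \cL(k)=J-{\rm diag}(D_jk^{\alpha_j}),\qquad u(0)=0 .
\end{equation}
Here $k=|{\bf k}|$, $D_j>0$ and $0<\alpha_j\le2$. Functions of $k$ act as Fourier multipliers. The term $\cN$ is the nonlinear part of ${\bf F}$, and $\xi$ is a vector of independent space-time white noises. The real matrix $\Sigma(k)$ is continuous and vanishes for large $k$, which represents a molecular cutoff. Thus finitely many modes are forced, and \eqref{sys} can be solved locally for each noise path.

We make three assumptions.

(A1) At $\mu=0$ all eigenvalues of $\cL(k)$, $k\ge0$, have negative real parts, except for a simple zero eigenvalue at one $k_c>0$. At this point the corresponding branch $\lambda$ satisfies $b=-\frac12\partial_k^2\lambda>0$ and $\partial_\mu\lambda=1$. The last condition normalizes $\mu$.

(A2) Let $e,\ell$ be the right and left eigenvectors of this branch, with $\ell\cdot e=1$, and let $e_c,\ell_c$ be their critical values. With $M=\frac12{\bf F}''({\bf X}_0;0)$, the number $\gamma=\ell_c\cdot M(e_c,e_c)$ is not zero. We choose signs so that $\gamma>0$.

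(A3) The noise reaches the critical mode: $q=|\Sigma(k_c)^T\ell_c|^2>0$.

We work below threshold and put
\begin{equation}
\mu=-\ep^2,\qquad \kappa=k-k_c,\qquad \Theta=\frac{q\sigma^2}{2},\qquad g=\frac{\sigma^2}{\mu^2}\ln\frac1\ep .
\end{equation}
So $\Theta$ is the temperature of the slow mode and $g$ is a Ginzburg number. By (A1),
\begin{equation}\label{lam}
\lambda=-(\ep^2+b\kappa^2)\,[1+O(|\kappa|+\ep^2)].
\end{equation}
Both theorems concern the range
\begin{equation}\label{range}
\ep\le\ep_0,\qquad L_0/\ep\le L\le\ep^{-N},\qquad 0<g\le g_0 ,
\end{equation}
where $N\ge4$ is arbitrary. We write $\|\cdot\|$ for the spatial $L^2$ norm. Constants $C,c>0$, and those hidden in $\lesssim$, never depend on $\ep,\sigma,L$ or on the parameters $\theta,\eta_1,j_0$ introduced later.

\section{The slow mode near the criticality}

In subsection A we separate the slow mode with a mode filter, as in \cite{Schneider}, and collect the basic inequalities. In subsection B we reduce the nonlinearity.

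\subsection{Slow and fast parts}

Fix $s\in(1,3/2)$ and a small $\delta>0$. Let $\cV$ be the finite-dimensional space of real functions with spectrum in the annulus $|\kappa|\le2\delta$, and let $\Pi$ be the orthogonal projection on it. Take a smooth $0\le\chi(k)\le1$, supported in the annulus and equal to one for $|\kappa|\le\delta$. The slow and fast parts of a field $R$ are
\[
\varphi=\varphi_R=\chi\ell\cdot R\in\cV,\qquad \psi=R-e\varphi .
\]
If $\partial_tR=\cL R+f$, then
\begin{equation}\label{split}
\partial_t\varphi=\lambda\varphi+\chi\ell\cdot f,\qquad \partial_t\psi=\cL\psi+(f-e\chi\ell\cdot f).
\end{equation}
For $|\kappa|\le\delta$ the field $\psi$ has no critical component, so all its modes are uniformly damped. The Lyapunov equation, solved mode by mode, gives a Hilbert norm $\|\psi\|_{\rm f}$ that is uniformly equivalent to $\|\psi\|$ and decays at a rate $c$ under $e^{t\cL}$. For large $k$ the Euclidean norm already has this property.

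For $\ep\le\rho\le1$ put $w_\rho=(\rho^2+\kappa^2)^{-1/2}$ and
\[
\|\varphi\|_\rho=\|w_\rho^{-1}\varphi\|,\qquad \|R\|_\rho^2=\|\varphi\|_\rho^2+\|\psi\|^2,\qquad \|r\|_{\rho,*}=\rho^{1-s}\|w_\rho^{2-s}r\|\ge\|w_\rho r\| .
\]
Let $R^\perp=R-e_c\varphi$. Since $|e-e_c|\lesssim|\kappa|+\ep^2$, and since $\chi\ell$ has an integrable kernel,
\begin{equation}\label{basic}
\|R\|\lesssim\rho^{-1}\|R\|_\rho,\qquad \|R^\perp\|\lesssim\|R\|_\rho,\qquad \|\varphi\|_\infty\lesssim\|R\|_\infty .
\end{equation}
From \eqref{lam} we obtain the smoothing estimate
\begin{equation}\label{smooth}
\|e^{t\lambda}r\|_\ep\lesssim\ep^{s-1}t^{-(3-s)/2}e^{-c\ep^2t}\|r\|_{\ep,*}.
\end{equation}
The time integral of the factor on the right is $O(1)$, because $s>1$.

Three wave vectors of the annulus with zero sum form a nearly equilateral triangle. For ${\bf k}'$ in the annulus, the lengths $|{\bf k}|$ and $|{\bf k}'-{\bf k}|$ are therefore coordinates with a bounded Jacobian near each of the two such triangles. The weights vary slowly on the lattice scale $1/L$, so sums are bounded by integrals. For $a\in\{1,2-s\}$ this gives
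\begin{equation}\label{conv}
L^{-2}\sum_{\bf k}w_\rho^2({\bf k})\,w_{\rho'}^{2a}({\bf k}'-{\bf k})\lesssim\rho^{-1}\rho'^{\,1-2a},
\end{equation}
where both arguments run over the annulus. By Cauchy-Schwarz, $\|\Pi(p_1p_2)\|^2\lesssim(\rho_1\rho_2)^{-1}\|p_1\|^2_{\rho_1}\|p_2\|^2_{\rho_2}$ for $p_i\in\cV$. The choice $\rho_i=\|p_i\|_\ep/\|p_i\|$ yields
\begin{equation}\label{bil}
\|\Pi(p_1p_2)\|^2\lesssim\|p_1\|\,\|p_1\|_\ep\|p_2\|\,\|p_2\|_\ep\le\ep^{-2}\|p_1\|_\ep^2\|p_2\|_\ep^2 .
\end{equation}

We also write $R=R^<+R^>$, using a smooth cutoff between $k_1$ and $2k_1$. The fixed number $k_1$ lies beyond the annulus and the support of $\Sigma$. Then, for any field $R$ and any solution $u$,
\begin{equation}\label{high}
\|R^<\|_\infty\lesssim\ep^{-1/2}\|R\|_\ep,\qquad \|u^>(t)\|_\infty\lesssim e^{-t}\|u^>(0)\|_\infty+\sup_{t'\le t}\|\cN(u(t'))\|_\infty .
\end{equation}
The first bound is Cauchy-Schwarz in Fourier space. For the second, note that by scaling the kernel of $e^{-tD_jk^{\alpha_j}}$, cut off smoothly to $k\ge k_1/2$, has $L^1$ norm at most $C\exp(-ck_1^{\alpha_j}t)$, with $C,c$ independent of $k_1$. For large $k_1$ this decay dominates the bounded term $J$.

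\subsection{Reduction of the nonlinearity}

A fluctuation $v\in\cV$ acts on the slow mode as a random potential. We measure its strength by the seminorm
\[
[v]=\sup_{\ep\le\rho\le1}\ \sup_{p\in\cV}\ \Big(\frac\rho\ep\Big)^s\frac{\|\Pi(vp)\|_{\rho,*}}{\|p\|_\rho}.
\]
For a small $\theta>0$ define
\[
\cK=\{u:\ \|u\|_\infty\le\theta\ep^{3/2},\ \ \|u^\perp\|_\infty\le\theta\ep^2,\ \ [\varphi_u]\le\theta\}.
\]
This set is closed in $L^2$, convex and translation invariant.

\medskip\noindent{\bf Lemma 1.} {\it Let $u_0\in\cK$, $\|R\|_\infty\le\theta\ep^s$ and $f=\cN(u_0+R)-\cN(u_0)$. Then $\chi\ell\cdot f=\gamma\Pi\varphi_R^2+r$, and for all $\rho\in[\ep,1]$}
\begin{equation}\label{red}
\|r\|_{\rho,*}+\|f\|\lesssim\theta(\ep/\rho)^s\|R\|_\rho .
\end{equation}

\noindent{\it Proof.} Put $v=\varphi_{u_0}$ and $\varphi=\varphi_R$. All of $u_0,R,v,\varphi$ are $O(\theta\ep^s)$ pointwise. Hence $\|f\|\lesssim\theta\ep^s\rho^{-1}\|R\|_\rho$, which is the bound for $f$.

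On the annulus $|\chi\ell-\ell_c|\,w_\rho^{2-s}\lesssim1$. Replacing $\chi\ell\cdot f$ by $\Pi(\ell_c\cdot f)$ thus costs $O(\rho^{1-s}\|f\|)$, which is allowed. Taylor's formula gives, pointwise,
\[
\ell_c\cdot f=\gamma\varphi^2+2\gamma v\varphi+O\big(\theta\ep^s|R^\perp|+\theta\ep^2|R|\big).
\]
The last error includes the term with $u_0^\perp$, the cubic terms and the dependence of ${\bf F}''$ on $\mu$. The term $v\varphi$ is controlled by $[v]\le\theta$. Since $\|\Pi\,\cdot\|_{\rho,*}\le\rho^{-1}\|\cdot\|$, the error contributes $O(\theta\ep^s/\rho+\theta\ep^2/\rho^2)\|R\|_\rho$ by \eqref{basic}. $\square$

\section{Fluctuations near the Turing instability}

Let $z$ solve \eqref{sys} with $\cN=0$ and the same noise. Its slow part obeys the Ginzburg-Landau model of \cite{Torabi}. Near $k_c$ its stationary structure factor is $\Theta/(\ep^2+b\kappa^2)$ to leading order.

\medskip\noindent{\bf Theorem 1.} {\it Assume (A1)--(A3). For every $N$ there are $C,\ep_0,L_0,g_0$ such that in the range \eqref{range} the following holds. On an event $\Omega$ of probability at least $1-\ep^N$, the solution exists up to time $\ep^{-N}$ and satisfies there
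\[
\|u(t)\|_\infty\le C\ep^{3/2}\sqrt g,\qquad \|u(t)-z(t)\|_\infty\le C\ep^{3/2}g .
\]
Moreover, each orthonormal Fourier coefficient of the slow part satisfies}
\[
\E\big[1_\Omega\,|\hat\varphi_u({\bf k},t)-\hat\varphi_z({\bf k},t)|^2\big]\le Cg\,\frac{\Theta}{\ep^2+b\kappa^2}.
\]

The relative error of the linear model is thus $O(\sqrt g)$. In subsection A we modify the system outside $\cK$ so that it contracts. In subsection B we show that the modification is almost never felt.

\subsection{A contracting auxiliary system}

Let $P$ be the nearest-point map onto $\cK$ in the Hilbert norm $\|\cdot\|_\ep$. It is 1-Lipschitz and commutes with translations. Let $U(t;u_0)$ solve \eqref{sys} with $\cN(PU)$ in place of $\cN(U)$ and with initial value $u_0$. This solution is global, and it solves the true equation while it stays in $\cK$.

Apply Lemma 1 with $R=Pu-Pu'$. Then $[\varphi_R]\le2\theta$, so the quadratic term also obeys \eqref{red}. For $f=\cN(Pu)-\cN(Pu')$ we get
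\[
\|\chi\ell\cdot f\|_{\ep,*}+\|f\|\lesssim\theta\|u-u'\|_\ep .
\]
Let $U,U'$ be driven by $\xi$ and $\xi+h$, and write $|h|^2=\int\|h\|^2dt$. By Cauchy-Schwarz in each mode, the linear response to $h$ is $O(\sigma|h|)$ in $\|\cdot\|_\ep$. Duhamel's formula for \eqref{split}, together with \eqref{smooth}, gives for small $\theta$
\begin{equation}\label{lip}
\|U(t)-U'(t)\|_\ep\lesssim e^{-c\ep^2t}\|U(0)-U'(0)\|_\ep+\sigma|h| .
\end{equation}
In the same way, the shift $h$ changes $U(t;0)-z(t)$ by only $O(\theta\sigma|h|)$.

\subsection{Size of the fluctuations}

We use two known inequalities.

The first is that of Maurey and Pisier \cite{Pisier}. Let $V(\xi)$ take values in a finite-dimensional Hilbert space, with $|V(\xi+h)-V(\xi)|\le\Lambda|h|$, and let $Z$ be the standard Gaussian vector of that space. Then for every seminorm $\mathsf p$ and every $n_0\ge1$,
\begin{equation}\label{MP}
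\E\,\mathsf p(V-\E V)^{n_0}\le(\pi\Lambda/2)^{n_0}\,\E\,\mathsf p(Z)^{n_0}.
\end{equation}
The usual form has on the right the derivative of $V$ applied to an independent noise. Its conditional covariance is at most $\Lambda^2$, and Jensen's inequality gives \eqref{MP}. Conditioning reduces the claim to finitely many noise variables.

The second is the noncommutative Khintchine inequality \cite{LPP,Tropp}. A centered Gaussian matrix $\mathsf X$ of dimension at most $e^{n_0}$ satisfies
\begin{equation}\label{NCK}
(\E\|\mathsf X\|^{n_0})^{1/n_0}\lesssim\sqrt{n_0}\,\max\big(\|\E\mathsf X\mathsf X^*\|,\|\E\mathsf X^*\mathsf X\|\big)^{1/2}.
\end{equation}
The idea of treating a potential on a thin Fourier shell as a random matrix comes from work on the Anderson model \cite{MPR}, where \eqref{NCK} has also been used \cite{BDH}.

Take $V=(\varphi,\psi^<)$ for the field $U=U(t;0)$, with the norm $\|\cdot\|_\ep$, and take $n_0=C_N\ln(1/\ep)$ with a large constant $C_N$. By \eqref{lip}, $\Lambda\lesssim\sigma$. Here $Z=(Z_1,Z_2)$, where $Z_1$ is white noise filtered by $w_\ep\Pi$, and $Z_2$ is white noise restricted to $k\le2k_1$.

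The pointwise variances of $eZ_1+Z_2$ and $(e-e_c)Z_1+Z_2$ are $O(1/\ep)$ and $O(1)$. These fields are band limited and $\ln L\lesssim n_0$. The $L^{n_0}$ norms of their suprema are therefore $O(\sqrt{n_0/\ep})$ and $O(\sqrt{n_0})$.

For the operator $\mathsf X=w_\rho^{2-s}\Pi Z_1w_\rho$ on $\cV$, both variances in \eqref{NCK} are diagonal in Fourier space. By \eqref{conv} they are $O(\ep^{-1}\rho^{2s-5})$. It suffices to take dyadic $\rho$ in the definition of $[\,\cdot\,]$, so
\[
(\E[Z_1]^{n_0})^{1/n_0}\lesssim\sqrt{n_0}\,\ep^{-2}\sum_{\rho\ {\rm dyadic}}(\ep/\rho)^{3/2-s}\lesssim\sqrt{n_0}\,\ep^{-2}.
\]

By translation invariance $\E U$ is uniform in space. Since $J$ is stable and $\|\cN(PU)\|_\infty\lesssim\theta^2\ep^3$, we have $|\E U|\lesssim\theta^2\ep^3$. By \eqref{high} the same bound holds for $\|U^>\|_\infty$. Now $\sigma\sqrt{n_0}\lesssim\ep^2\sqrt g$. Markov's inequality shows that, outside an event of probability $3e^{-n_0}$,
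\[
\|U\|_\infty\lesssim\ep^{3/2}\sqrt g+\theta^2\ep^3,\qquad \|U^\perp\|_\infty\lesssim\ep^2\sqrt g+\theta^2\ep^3,\qquad [\varphi_U]\lesssim\sqrt g .
\]
The modes with $k\le2k_1$ obey a finite-dimensional equation with a bounded linear part, bounded forcing and Brownian noise. All our seminorms of these modes are bounded by a power of $1/\ep$ times their $L^2$ norm. The estimates therefore extend to all $t\le\ep^{-N}$ by a union bound over a time grid with polynomially many points. Thus, if $\theta$ is small and $\theta\ge C\sqrt g$,
\begin{equation}\label{good}
\Prob\big(U(t;0)\in\cK\ \text{for all }t\le\ep^{-N}\big)\ge1-\tfrac12\ep^N .
\end{equation}

To finish the proof of Theorem 1, take $\theta=C\sqrt g$. On the event in \eqref{good} we have $u=U$. The same argument applied to $U-z$, for which $\Lambda\lesssim\theta\sigma$, gives the bound on $\|u-z\|_\infty$. The last assertion is \eqref{MP} with $n_0=2$ for one Fourier coefficient, whose mean is zero. $\square$

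\section{Generalized free energy and nucleation}

Fix $\beta\in(1,3/2)$ and define the nucleation time
\[
\tau=\inf\{t:\ \|u(t)\|_\infty\ge\ep^\beta\}.
\]
This level lies far above the fluctuations of Theorem 1. It is also far above the amplitude $\ep^2$ of the critical nucleus found below.

Let ${\bf n}_1,{\bf n}_2,{\bf n}_3$ be unit vectors with zero sum, and put $\partial_j={\bf n}_j\cdot\nabla$. For complex amplitudes on the plane consider the standard three-wave functional \cite{Cross} and its barrier,
\begin{equation}\label{H}
\mathcal H(A)=\int\Big[\sum_{j=1}^3\big(|A_j|^2+|\partial_jA_j|^2\big)-4\,{\rm Re}\,A_1A_2A_3\Big],\qquad c_*=\inf_{A\ne0}\ \sup_{x>0}\mathcal H(xA).
\end{equation}
The number $c_*$ contains no parameter of the system.

\medskip\noindent{\bf Theorem 2.} {\it Assume (A1)--(A3) and put
\[
\Delta_0=c_*\frac{b\mu^2}{\gamma^2}.
\]
For every $N$, $\beta$ and $\eta\in(0,1)$ there are $\ep_0,L_0,g_0$ such that, in the range \eqref{range},
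\begin{equation}\label{main}
t\,e^{-(1+\eta)\Delta_0/\Theta}\le\Prob(\tau\le t)\le t\,e^{-(1-\eta)\Delta_0/\Theta}
\end{equation}
for all $\ep^{-3}\le t\le e^{(1-\eta)\Delta_0/\Theta}$. Furthermore $27\sqrt3/32\le c_*\le27\sqrt3\,\pi/32$.}

\medskip
We prove this for a small $\eta$, with fixed multiples of $\eta$ in the exponents, which is equivalent. Choose $s\in(1,\beta)$. Choose $\delta$ so that $|\Sigma^T\ell|^2$ is within a factor $1+\eta$ of $q$ on the annulus. Constants may depend on these choices. After them we fix, in this order, a small $\eta_1$, a large integer $j_0$, a small $\theta$, and finally $g_0,\ep_0,L_0$.

Subsection A computes the barrier. Subsections B, C and D follow the system below it, across it and beyond it. Subsection E collects the probabilities.

\subsection{The free energy and its barrier}

On $\cV$ define
\begin{equation}\label{F}
\cF(p)=\frac12Q(p)-\frac\gamma3\int p^3,\qquad Q(p)=-\langle p,\lambda p\rangle,\qquad G(p)=-\frac{\delta\cF}{\delta p}=\lambda p+\gamma\Pi p^2 .
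\end{equation}
The form $Q$ is comparable to $\|p\|_\ep^2$, and $Q/2$ is the free energy of \cite{Torabi}. Let $S$ be the maximum of $\int p^3/Q^{3/2}$. The barrier of $\cF$ is
\[
\Delta=\inf_{p\ne0}\sup_{x>0}\cF(xp)=\frac1{6\gamma^2S^2}.
\]
A maximizer $p_*$, scaled so that $Q(p_*)=6\Delta$, satisfies $G(p_*)=0$. It is the critical nucleus.

\medskip\noindent{\bf Lemma 2.} {\it The constant $c_*$ obeys the bounds of Theorem 2, and $\Delta/\Delta_0\to1$ as $\ep\to0$ and $\ep L\to\infty$.}

\noindent{\it Proof.} Let $\mathfrak s$ be the best constant in
\begin{equation}\label{tri}
\Big|\int A_1A_2A_3\Big|\le\mathfrak s\prod_j\big(\|A_j\|^2+\|\partial_jA_j\|^2\big)^{1/2}.
\end{equation}
Maximizing over $x$ in \eqref{H} and equalizing the three norms gives $c_*=1/(4\mathfrak s^2)$. On each line parallel to ${\bf n}_j$ we have $\sup|A_j|^2\le\int|A_j||\partial_jA_j|$. Hence
\[
\Big|\int A_1A_2A_3\Big|^2\le\frac2{\sqrt3}\|A_1\|^2\|A_2\|\|\partial_2A_2\|\|A_3\|\|\partial_3A_3\| .
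\]
Multiply the three cyclic versions and use $x^2y\le\frac4{27}(x+y)^3$ for $x,y\ge0$. This gives $\mathfrak s^2\le8/(27\sqrt3)$. The functions $A_j=\exp[-\frac12({\bf n}_j\cdot{\bf x})^2-\frac32({\bf n}_j^\perp\cdot{\bf x})^2]$ have $\int A_1A_2A_3=\pi/3$ and $\|A_j\|^2+\|\partial_jA_j\|^2=\sqrt3\pi/2$. So $\mathfrak s^2\ge8/(27\sqrt3\pi)$.

Next consider
\begin{equation}\label{ansatz}
p({\bf x})=\frac{\ep^2}\gamma\sum_jA_j\big(\ep{\bf x}/\sqrt b\big)e^{ik_c{\bf n}_j\cdot{\bf x}}+{\rm c.c.},
\end{equation}
with the spectra of the $A_j$ in a fixed ball. Near $k_c{\bf n}_j$ we have $\kappa={\bf n}_j\cdot{\bf k}-k_c+O(\ep^2)$. The quadratic and cubic parts of $\cF$ are then $b\ep^4/\gamma^2$ times those of $\mathcal H$, the former up to a factor $1+o(1)$. Periodizing such a function with nearly optimal Schwartz amplitudes gives $\Delta\le(1+o(1))\Delta_0$.

For the converse, normalize $Q(p)=1$ and fix a large $K$. By \eqref{bil}, removing the modes with $|\kappa|>K\ep$ changes $\int p^3$ by $O(K^{-1}\ep^{-2})$. In a remaining triad the three polar angles agree modulo $\pi/3$ up to $O(K\ep)$. Divide the angles modulo $\pi/3$ into arcs of length about $K^3\ep$, separated by gaps of length $CK\ep$. After a suitable rotation of this partition, the gaps carry a fraction $O(K^{-2})$ of $Q$. Removing them costs another $O(K^{-1}\ep^{-2})$.

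Now both $Q$ and $\int p^3$ are sums over the arcs. So the ratio $\int p^3/Q^{3/2}$ is at most its largest value on a single arc. There $p$ has the form \eqref{ansatz} for some orientation of the ${\bf n}_j$, with integrals taken over a period cell of side $L'=\ep L/\sqrt b$.

On this cell \eqref{tri} holds with the constant $\mathfrak s+o(1)$. To see this, multiply the $A_j$ by a cutoff that falls to zero in boundary strips of width $\sqrt{L'}$. The norms on the right grow by at most a factor $1+o(1)$. After a suitable translation, the strips carry a fraction $o(1)$ of $\int|A_1A_2A_3|$. This integral is $O(\prod\|A_j\|)$, because the $A_j$ are band limited. Letting $K\to\infty$ last gives $\Delta\ge(1-o(1))\Delta_0$. $\square$

\medskip
We need one more property of $\cF$, in the spirit of the potential-well method \cite{Payne}. Put $x=(Q/6\Delta)^{1/2}$. Then $\gamma|\int p^3|\le xQ$, and so $\cF\ge\Delta(3x^2-2x^3)$. The set where $\cF$ is at most a fixed fraction of $\Delta$, less than one, therefore has an inner part $x\le1-c$ and an outer part $x\ge1+c$.

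In the inner part $Q/6\le\cF\le Q$ and $-\langle p,G\rangle\ge(1-x)Q$. In the outer part we use the identity
\begin{equation}\label{vir}
\langle p,G\rangle=\tfrac12Q-3\cF,
\end{equation}
which gives $\langle p,G\rangle\ge\frac12(1-x^{-2})Q$. Since $\|p\|^2\lesssim\ep^{-2}Q$, in both parts
\begin{equation}\label{grad}
\|G\|^2\ge c\,\ep^2Q .
\end{equation}

\subsection{Below the barrier}

Let $T=\ep^{-3}$. Let $\cT$ be the set of $u_0$ for which $U(t;u_0)$ stays in $\cK$ up to time $j_0T$ with probability at least $3/4$. By \eqref{good} and the Markov property, $0\in\cT$ and $\Prob(U(jT;0)\notin\cT)\le2\ep^N$ for $j\le j_0$. For $u_0\in\cT$ the set of noises
\[
\Gamma(u_0)=\{\xi:\ U(t;u_0)\in\cK\text{ for }t\le j_0T,\ \ U(jT;0)\in\cT\text{ for }1\le j\le j_0\}
\]
therefore has probability at least $1/2$.

We say that a state $u$ is \emph{at rest} if $\|u^>\|_\infty\le\ep^2$ and $\|u-u_0\|_\ep<\eta_1\ep^2$ for some $u_0\in\cT$. The zero state is at rest.

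In subsections B to D the solution starts at rest and is driven by $\xi_0+h$, where $\xi_0\in\Gamma(u_0)$. We subtract from it the background $U(t;u_0)$ driven by $\xi_0$, and call the difference $R$. For $t\le\min(\tau,j_0T)$ we have $\|R\|_\infty\le2\ep^\beta\le\theta\ep^s$. By Lemma 1 the slow part of $R$ obeys
\begin{equation}\label{TDGL}
\partial_t\varphi=G(\varphi)+r+f_c,\qquad f_c=\sigma\chi\ell\cdot\Sigma h,\qquad \|f_c\|^2\le2(1+\eta)\Theta\|h\|^2 .
\end{equation}
The remainder $r$ satisfies \eqref{red}. The forcing of $\psi$ has norm $O(\theta(\ep/\rho)^s\|R\|_\rho+\sigma\|h\|)$. Thus \eqref{TDGL} is a nonlinear Ginzburg-Landau equation with a controlled error. The error is small only in a weak norm, so we will write $\varphi=p+y$, absorb $r$ into $y$, and evaluate $\cF$ on $p$.

\medskip\noindent{\bf Lemma 3.} {\it If $\frac12\Theta|h|^2\le(1-6\eta)\Delta$, then $\tau>j_0T$, and $u(jT)$ is at rest for some $1\le j\le j_0$.}

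\noindent{\it Proof.} Let $\partial_ty=\lambda y+r$ with $y(0)=0$, and let $p=\varphi-y$. Then
\[
\partial_tp=G(p)+d+f_c,\qquad d=\gamma\Pi(2py+y^2).
\]
We stop at $\tau$, or when $\cF(p)$ reaches $(1-\eta)\Delta$. Until then $p$ is in the inner part, so $\|p\|_\ep\lesssim\ep^2$. Duhamel's formula and \eqref{smooth} give $\|y\|_\ep\lesssim\theta\sup\|R\|_\ep$ and
\[
\|\psi(t)\|\lesssim e^{-ct}\|\psi(0)\|+\theta\sup\|R\|_\ep+\sigma\Big(\int_0^te^{-c(t-t')}\|h\|^2dt'\Big)^{1/2}.
\]
Since $\sigma|h|\lesssim\ep^2$, it follows that $\|R\|_\ep\lesssim\ep^2$ and $\|y\|_\ep\lesssim\theta\ep^2$. By \eqref{bil}, $\|d\|\lesssim\theta\ep^3$. Young's inequality and \eqref{grad} yield
\[
\frac{d\cF(p)}{dt}\le-\eta\|G\|^2+\frac{\|d\|^2}{4\eta}+\frac{\|f_c\|^2}{4(1-2\eta)}\le-c\ep^2\cF(p)+C\theta^2\ep^6+\frac{1+\eta}{1-2\eta}\,\frac\Theta2\|h\|^2 .
\]
Hence $\cF(p)\le(1-3\eta)\Delta+C(\eta_1^2+\theta^2)\ep^4<(1-\eta)\Delta$. Also $\|u\|_\infty\lesssim\ep^{3/2}$ by \eqref{high}. Neither stopping condition is met before $j_0T$.

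One of the intervals $[(j-1)T,jT]$ carries at most $1/j_0$ of $|h|^2$. At its end the same estimates give
\[
\|R(jT)\|_\ep^2\lesssim(\theta^2+j_0^{-1}+e^{-c/\ep})\,\ep^4 .
\]
By \eqref{lip}, $U(jT;u_0)$ is within $O(Le^{-c/\ep})$ of $U(jT;0)\in\cT$. By \eqref{high}, $\|u^>(jT)\|_\infty\lesssim\ep^{2\beta}$. So $u(jT)$ is at rest. $\square$

\subsection{Crossing the barrier}

\noindent{\bf Lemma 4.} {\it There is a deterministic $h$ with $\frac12\Theta|h|^2\le(1+\eta)^2\Delta$ such that $\tau\le T$ for every initial state at rest and every $\xi_0\in\Gamma(u_0)$.}

\medskip
The proof occupies this subsection and the next. We build a path $p(t)\in\cV$ from three pieces and put $f_*=\partial_tp-G(p)$. Let $\eta'>0$ be small, depending on $\eta$.

(i) Follow the gradient flow $\partial_tp=G$ from $(1-\eta')p_*$ until $\|p\|_\ep\le\eta_1\ep^2$, and reverse time. On the reversed path $f_*=-2G$, so $\int\|f_*\|^2dt\le4\Delta$.

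(ii) Move linearly from $(1-\eta')p_*$ to $(1+\eta')p_*$ in time $\ep^{-2}$. Since $G(xp_*)=x(x-1)\gamma\Pi p_*^2$, inequality \eqref{bil} gives $\int\|f_*\|^2dt\lesssim\eta'^2\ep^4$. We make this at most $4\eta\Delta$.

(iii) Follow the gradient flow from $(1+\eta')p_*$ until $\cF=-\ep^4$. By \eqref{grad} this takes a time $O(\ep^{-2})$. Along the way $\|p\|\le\|(1+\eta')p_*\|+\int\|G\|dt\lesssim\ep$.

By \eqref{grad}, the total duration is $t_0\le T/2$, and $\int_0^{t_0}\|p\|_\ep^2dt\lesssim\ep^2$ with a constant independent of $\eta_1$. Choose
\[
h=\sigma^{-1}|\Sigma^T\ell|^{-2}\,\Sigma^T\ell\,f_*
\]
on $[0,t_0]$, and $h=0$ afterwards. Then $f_c=\chi f_*$, and $|h|$ obeys the stated bound.

Suppose that $\tau>T$. The deviation $y=\varphi-p$ satisfies
\[
\partial_ty=\lambda y+\gamma\Pi(2py+y^2)+r-(1-\chi)f_* .
\]
The last term lives on $|\kappa|\ge\delta$, where $w_\ep\lesssim1$. Put $Y=\|y\|^2+\|\psi\|_{\rm f}^2$ and $W^2=\|y\|_\ep^2+\|\psi\|^2$. By \eqref{bil} and \eqref{red},
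\[
\dot Y\le-cW^2+C\big(\ep^{-1}Y^{1/2}+\theta\big)W\big(\|p\|_\ep+W\big)+CW\|f_*\| .
\]
While $Y/\ep^2$ is small, this implies
\[
\dot Y\lesssim\ep^{-2}\|p\|_\ep^2Y+\theta^2\|p\|_\ep^2+\|f_*\|^2 .
\]
Gronwall's lemma keeps $Y/\ep^2$ small, and at time $t_0$ we have
\begin{equation}\label{start}
\cF(p)=-\ep^4,\qquad \|p\|\lesssim\ep,\qquad Y\lesssim(\eta_1^2+\theta^2+\ep^2)\ep^2 .
\end{equation}

\subsection{Beyond the barrier}

We now show that the nucleus grows despite the rough background. The argument adapts Levine's concavity method \cite{Levine} by adding a damping that follows the size of the nucleus.

For $t\ge t_0$ continue the splitting $\varphi=p+y$ by
\[
\partial_ty=(\lambda-\rho^2)y+r,\qquad \partial_tp=G(p)+d,\qquad d=\rho^2y+\gamma\Pi(2py+y^2),
\]
where $m=\|p\|$ and $\rho=K_1m$. Keep the definition of $Y$, let now $W^2=\|y\|_\rho^2+\|\psi\|^2$, and put
\[
H=-\cF(p)-K_2m^2Y .
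\]
We fix a large $K_1$ and then a much larger $K_2$, both before $\eta_1$ and $\theta$. By \eqref{start}, initially $H\ge\ep^4/2$ and $H\ge2c_0\ep^sm^{4-s}$ for some constant $c_0>0$. We work on the maximal interval, within $[t_0,T]$, on which
\begin{equation}\label{boot}
H>c_0\ep^sm^{4-s}.
\end{equation}

\emph{Consequences of $H>0$.} Put $I=\int p^3$. Since $\cF<0$, \eqref{bil} gives $\|p\|_\ep^2\lesssim I\lesssim m^2\|p\|_\ep$. Hence
\begin{equation}\label{cons}
\|p\|_\ep\lesssim m^2,\qquad m\gtrsim\ep,\qquad I\lesssim m^4,\qquad Y\lesssim\frac I{K_2m^2}\lesssim\frac{m^2}{K_2}.
\end{equation}
Because $\tau>T$, we have $\|\varphi\|_\infty\lesssim\ep^\beta$. Therefore
\[
I=\int p^2\varphi-\int p^2y\lesssim\ep^\beta m^2+Y^{1/2}m\|p\|_\ep\lesssim\ep^\beta m^2+K_2^{-1/2}I .
\]
For large $K_2$ this gives $H\lesssim I\lesssim\ep^\beta m^2$. Together with \eqref{boot} it gives $m^{2-s}\lesssim\ep^{\beta-s}$. So $\ep\le\rho\le1$, Lemma 1 applies, and $H$, $p$ and $y$ remain bounded. Finally, \eqref{vir} and \eqref{boot} give
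\begin{equation}\label{Glow}
\|G\|\ge3H/m\ge3c_0\ep^sm^{3-s}.
\end{equation}

\emph{The error terms.} We have $W^2\gtrsim\rho^2Y$ and $\|p\|_\rho\lesssim K_1m^2$. The energy estimate for $y$ and $\psi$, with \eqref{red} and \eqref{Glow}, reads
\[
m^2\dot Y\le-cm^2W^2+C(K_1)\theta^2\ep^{2s}m^{6-2s}\le-cm^2W^2+C(K_1,c_0)\theta^2\|G\|^2,
\]
with $c$ independent of $K_1,K_2$. By \eqref{bil} and \eqref{cons}, $\|d\|\lesssim K_1mW$. Also $m\dot m\le\gamma I+m\|d\|$, so
\[
m\dot m\,Y\lesssim m^4Y+K_1m^2WY\lesssim\big(K_1^{-2}+K_2^{-1/2}\big)m^2W^2 .
\]

\emph{Monotonicity.} Insert these bounds in
\[
\dot H=\langle G,G+d\rangle-K_2m^2\dot Y-2K_2m\dot mY .
\]
For large $K_1,K_2$ the last term is absorbed by half of $cK_2m^2W^2$. The other half is at least a constant times $K_2K_1^{-2}\|d\|^2$. Put $\omega=(s-1)/6$. For $K_2\gg K_1^2$ and small $\theta$ we obtain
\[
\dot H\ge(1-\omega)\|G\|^2+\omega^{-1}\|d\|^2 .
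\]
On the other hand $\dot m\le\|G\|+\|d\|$. So by \eqref{Glow},
\[
(4-s)H\frac{\dot m}m\le(1-2\omega)\|G\|\big(\|G\|+\|d\|\big)\le\dot H .
\]
Thus $H/m^{4-s}$ does not decrease, and \eqref{boot} persists up to $T$. Moreover
\[
\dot H\ge\tfrac12\|G\|^2\ge H^2/m^2\ge c_0\ep^sm^{2-s}H\ge c\ep^2H .
\]
Hence $H(T)\ge\frac12\ep^4e^{c/(2\ep)}$. This contradicts $H\lesssim\ep^\beta m^2\lesssim1$, and Lemma 4 follows. $\square$

\subsection{The nucleation rate}

Let $\Gamma$ be a set of noises with $\Prob(\Gamma)\ge1/2$. The Gaussian isoperimetric inequality \cite{Borell}, and the Cameron-Martin formula with Jensen's inequality, give respectively
\[
\Prob\big(\xi\notin\Gamma+\{h:|h|\le x\}\big)\le e^{-x^2/2},\qquad \Prob(\xi\in\Gamma+h)\ge\tfrac12e^{-|h|^2/2-2|h|}.
\]

Divide the evolution into cycles. A cycle starts at rest at a multiple of $T$, and ends at the next multiple of $T$ at which the state is at rest. It \emph{fails} if nucleation occurs during it, or if it lasts longer than $j_0T$. For every starting state at rest, Lemma 3 bounds the probability of failure by
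\[
P_1=e^{-(1-6\eta)\Delta/\Theta}.
\]
By Lemma 4, nucleation occurs within the first time $T$ of the cycle with probability at least
\[
P_2=e^{-(1+4\eta)\Delta/\Theta}.
\]

At most $\lceil t/T\rceil$ cycles start before time $t$. The strong Markov property gives $\Prob(\tau\le t)\le\lceil t/T\rceil P_1\le tP_1$.

For the lower bound consider the first $n_1=\max(1,\lfloor t/j_0T\rfloor)$ cycles. Each of them is reached without an earlier failure with probability at least $1-n_1P_1$. The events of nucleation in different cycles are disjoint. For $T\le t\le e^{(1-7\eta)\Delta/\Theta}$ we get
\[
\Prob(\tau\le t)\ge n_1(1-n_1P_1)P_2\ge\frac t{4j_0T}P_2 .
\]
Since $\Delta/\Theta$ is of order $g^{-1}\ln(1/\ep)$, the factor $4j_0T$ is at most $e^{\eta\Delta/\Theta}$ for small $g_0$. Lemma 2 and a redefinition of $\eta$ give \eqref{main}. $\square$

\section{Brusselator model with superdiffusion}

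We now apply the results to the example of \cite{Torabi,Golovin},
\[
F_1=A-(B+1)X_1+X_1^2X_2,\qquad F_2=BX_1-X_1^2X_2,
\]
with a common exponent $\alpha$. The two noises are independent and have strength $2\zeta$ below the cutoff, so that $\sigma^2\Sigma\Sigma^T=2\zeta$ near $k_c$. Subsection A finds the coefficients and subsection B the rate.

\subsection{Linear stability analysis}

With $\nu=\sqrt{D_1/D_2}$, the Turing point is
\[
B_c=(1+A\nu)^2,\qquad k_c^\alpha=A/\sqrt{D_1D_2}.
\]
At this point $\det\cL(k)=D_1D_2(k^\alpha-k_c^\alpha)^2$. Hence (A1) holds when $B_c<1+A^2$, that is, when the Turing instability precedes the Hopf instability. This implies $\nu<1$. Put $\mathcal Z=(1+A\nu)(1-\nu^2)$. Then
\[
e_c=\Big(1,-\frac{\nu(1+A\nu)}A\Big),\qquad \ell_c=\frac{(1+A\nu,\ A\nu)}{\mathcal Z},\qquad {\rm tr}\,\cL(k_c)=-\frac{A\mathcal Z}\nu .
\]
Using $\partial_B\lambda=\ell_c\cdot(\partial_BJ)e_c$ and $\lambda\simeq\det\cL/{\rm tr}\,\cL$, we find
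\[
\mu=\frac{B-B_c}{\mathcal Z},\qquad b=\frac{\alpha^2A\nu}{k_c^2\mathcal Z},\qquad \Theta=\zeta\,\frac{(1+A\nu)^2+A^2\nu^2}{\mathcal Z^2}.
\]

\subsection{Nucleation in the Brusselator}

The quadratic part of the kinetics is $(Bu_1^2/A+2Au_1u_2)(1,-1)$. Up to the sign convention of (A2), this gives
\[
\gamma=\frac{1-A\nu}{A(1-\nu^2)}.
\]
So both theorems apply whenever $A\nu\ne1$. The exponent of the nucleation rate is
\begin{equation}\label{brus}
\frac{\Delta_0}\Theta=c_*\,\frac{\alpha^2}{k_c^2}\;\frac{A^3\nu(1-\nu^2)}{(1+A\nu)(1-A\nu)^2\,[(1+A\nu)^2+A^2\nu^2]}\;\frac{(B_c-B)^2}\zeta .
\end{equation}
At fixed $A,B,D_1,D_2,\zeta$, superdiffusion multiplies this exponent by
\[
\Big(\frac\alpha2\Big)^2\Big(\frac{\sqrt{D_1D_2}}A\Big)^{2/\alpha-1}
\]
relative to normal diffusion. This comparison does not involve $c_*$. It shows that $\alpha$ changes the nucleation rate exponentially, even though it leaves $B_c$ unchanged.

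\section{Conclusion and discussion}

We have studied the nonlinear, noisy reaction-superdiffusion system below a generic planar Turing instability, for any number of species and any exponents. For a small Ginzburg number $g$, the quadratic free energy of \cite{Torabi} describes the typical fluctuations with a relative error $O(\sqrt g)$.

The quadratic free energy does not govern the stability of the uniform state. The linear solution has pointwise variance $O(\sigma^2/\ep)$, so it reaches the level $\ep^\beta$ at a rate of at most $\exp(-c\ep^{2\beta+1}/\sigma^2)$, up to a power of $\ep$. The true exponent is of order $\ep^4/\sigma^2$, which is smaller by a diverging factor. It does not depend on $\beta$, and it equals the barrier of the cubic free energy \eqref{F} divided by $\Theta$. The Arrhenius law thus emerges near the threshold without detailed balance. The kinetics and the superdiffusion exponents enter it only through $b/\gamma^2q$.

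The two theorems fit together. If $g\le g_0$ is held fixed, \eqref{main} shows that nucleation occurs by time $\ep^{-3}$ with probability at least $\ep^{C/g}$. Within the range \eqref{range}, the linear model therefore holds for all polynomial times, with a failure probability below every power of $\ep$, if and only if $g\to0$. This is the condition $|\mu|\gg\sigma\sqrt{\ln(1/|\mu|)}$.

Several questions remain open. We have found the exponent of the rate but not its prefactor, and $c_*$ is characterized by \eqref{H} but only bracketed numerically, $1.46<c_*<4.60$. The law \eqref{main} is proved for times at which nucleation is still unlikely. We have not shown that $\tau\le e^{(1+\eta)\Delta_0/\Theta}$ with probability close to one, and we have not followed the pattern to amplitudes of order one. The degenerate case $\gamma=0$, the region $g>g_0$ and the Hopf instability are not treated here.

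\end{document}
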